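\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\title{Second order convergence of the Strang splitting with the Crank-Nicolson scheme for nonlinear parabolic PDEs with Dirichlet and oblique boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertoli, Besse and Vilmart proved that the Strang splitting with a Crank-Nicolson diffusion step has no order reduction when the source term is independent of the solution, and gave numerical evidence for nonlinear sources. We prove the nonlinear case. The error at time $t_n$ is at most $C\tau^2/t_n$ in $L^p$, $1<p\le\infty$, in every dimension, with no logarithmic loss and no growth condition on the nonlinearity. The source and the boundary data may depend on time. The only additional requirement on the initial value is continuity, which is automatic for $p>d/2$. We also identify the leading term of the error, and we prove second order convergence on unbounded time intervals under a stability condition. Counterexamples show that continuity cannot be weakened to boundedness, and that the strict sign condition in the long time result cannot be relaxed.
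\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded domain of $\mathbb{R}^d$, $d\ge1$. This paper deals with the time integration of the semilinear problem
\begin{equation}\label{eq:pde}
\partial_tu=Du+f(t,x,u)\ \text{ in }\Omega\times(0,T],\qquad Bu=b\ \text{ on }\partial\Omega\times(0,T],\qquad u(0)=u_0,
\end{equation}
where $D$ is a second order elliptic operator and $B$ imposes Dirichlet or oblique boundary conditions. A splitting method alternates between the source equation $\partial_tu=f$, with flow $\phi^f$, and the diffusion equation $\partial_tu=Du$, $Bu=b$. The Strang splitting has formal order two. Its actual order is in general lower, because $\phi^f$ does not respect the boundary conditions \cite{HV03}. The usual remedy is to modify the subproblems by boundary corrections \cite{EO15,EO16,ACR19,BV20,Hab26}.

Bertoli, Besse and Vilmart \cite{BBV} discovered that no correction is needed if the diffusion flow is replaced by one Crank-Nicolson step $\phi^{D,CN}_\tau$, that is, for the method
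\begin{equation}\label{eq:scheme}
u_{n+1}=\phi^f_{\tau/2}\circ\phi^{D,CN}_\tau\circ\phi^f_{\tau/2}(u_n).
\end{equation}
Let $A$ be the realization of $D$ with homogeneous boundary conditions, $r(y)=(1+\frac y2)/(1-\frac y2)$ and $t_n=n\tau$. For $f=f(x)$, $b=b(x)$, $1<p<\infty$, and $u_0\in W^{2,p}(\Omega)$ with $Bu_0=b$, they proved
\begin{equation}\label{eq:BBV}
u_n-u(t_n)=\big(r(\tau A)^n-\e^{t_nA}\big)A^{-1}(Du_0+f),\qquad \|u_n-u(t_n)\|_{L^p}\le\frac{C\tau^2}{t_n}.
\end{equation}
In that case the problem is affine, \eqref{eq:scheme} coincides with the unsplit Crank-Nicolson scheme, and the bound follows from a linear estimate of Hansbo \cite{Han99}. Their experiments indicate order two also when $f$ depends on $u$. We are not aware of a proof, even for $f(u)=u$ with inhomogeneous boundary data.

We prove that the bound in \eqref{eq:BBV} holds for general nonlinearities, for time dependent data, and for all $1<p\le\infty$, provided that $u_0$ is continuous (Theorem~\ref{thm:main}). The identity in \eqref{eq:BBV} also survives, up to a remainder. For autonomous problems with $A$ invertible and $u_0$ H\"older continuous, Theorem~\ref{thm:rep} reads
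\[
u_n-u(t_n)=\big(r(\tau A)^n-\e^{t_nA}\big)A^{-1}\big(Du_0+f(u_0)\big)+\bigo(\tau^2),
\]
uniformly for $0\le t_n\le T$. If $u(t)$ tends to a linearly stable equilibrium $u_*$ at which $\partial_uf<0$, the error is $\bigo(\tau^2(1+1/t_n))$ for all times (Theorem~\ref{thm:long}).

The closest nonlinear results that we know concern the Peaceman-Rachford method, which is \eqref{eq:scheme} with the two source flows replaced by an explicit and an implicit Euler step. Hundsdorfer and Verwer \cite{HV89} showed for that method that local order reduction need not affect the global error, and we use the same principle of summing local errors before estimating them. Hansen and Henningsson \cite{HH13} proved order two for dissipative semilinear problems in a Hilbert space when $u'''$, $Au''$ and $A^2u'$ are integrable in time. These conditions fail in general here, since $u''$ may be nearly as large as $1/t$. This singularity and the lack of damping, $r(\infty)=-1$, are the two difficulties. Inserting an error of size $\tau^2/t_k$ into a Gronwall argument loses a factor $\log n$. We avoid this loss by splitting $r(\tau A)^n$ into a smoothing part and an alternating part, and by exhibiting a cancellation for each of them.

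Section~\ref{sec:frame} fixes the assumptions and Section~\ref{sec:method} describes the algorithm. The theorems are stated and proved in Section~\ref{sec:conv}. Section~\ref{sec:ex} contains the counterexamples, and the appendix contains the linear estimates.

\section{Analytical framework}\label{sec:frame}
As in \cite{BBV}, we rely on the elliptic theory of \cite[Chapter 3]{Lun95}. The boundary of $\Omega$ is of class $C^2$, and
\[
D=\sum_{i,j=1}^da_{ij}(x)\partial_i\partial_j+\sum_{i=1}^db_i(x)\partial_i+c(x)
\]
has real coefficients in $C(\Ob)$, with $(a_{ij})$ symmetric and positive definite on $\Ob$. Either $Bw=w$ (the Dirichlet case), or $Bw=\beta\cdot\nabla w+\alpha w$ with $\alpha,\beta_i\in C^1(\Ob)$ and $\beta$ nowhere tangent to $\partial\Omega$ (the oblique case). We impose no sign condition, so Neumann conditions are included and $A$ need not be invertible.

The operator $A$ is the restriction of $D$ to $\{w\in W^{2,q}\,;\,Bw=0\}$ in $L^q=L^q(\Omega)$, $1<q<\infty$, and to $\{w\in\bigcap_{q<\infty}W^{2,q}\,;\,Dw\in L^\infty,\ Bw=0\}$ in $L^\infty$. We use three facts from \cite[Section 3.1]{Lun95}.
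\begin{enumerate}[(E1)]
\item For $1<q\le\infty$ there are $\theta\in(0,\frac\pi2)$ and $\omega,M\ge1$ such that, for $|\lambda|\ge\omega$ and $|\arg\lambda|\le\pi-\theta$, the resolvent exists and
\[
|\lambda|\,\|(\lambda-A)^{-1}w\|_{L^q}+|\lambda|^{1/2}\|\nabla(\lambda-A)^{-1}w\|_{L^q}\le M\|w\|_{L^q}.
\]
The resolvents for different $q$ are consistent. In particular $\e^{tA}$, $t^{1/2}\nabla\e^{tA}$, $tA\e^{tA}$ and $t^2A^2\e^{tA}$ are bounded on $L^q$, uniformly for $0<t\le T$.
\item The closure in $L^\infty$ of the domain of $A$ consists of the functions of $C(\Ob)$, vanishing on $\partial\Omega$ in the Dirichlet case. If such a function $w$ lies in $C^{2\mu}(\Ob)$ with $0<\mu<\frac12$, then $\|A\e^{tA}w\|_{L^\infty}\le Ct^{\mu-1}$.
\item In the oblique case, let $1<q<\infty$, $\lambda\ge\omega$, $w\in W^{2,q}$, and let $\chi\in W^{1,q}$ be equal to $Bw$ on $\partial\Omega$. Then
$\lambda\|w\|_{L^q}\le C\big(\|(\lambda-D)w\|_{L^q}+\lambda^{1/2}\|\chi\|_{L^q}+\|\chi\|_{W^{1,q}}\big)$.
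\end{enumerate}

Fix $1<p\le\infty$, put $X=L^p$, and let $\Dom(A)$ be the domain of $A$ in $X$. We assume that $b=Bz$ for some $z\in C^3([0,T];C^2(\Ob))$, which is the case if $b\in C^3([0,T];C^2(\partial\Omega))$, and that
\begin{equation}\label{eq:u0}
u_0-z(0)\in\Dom(A).
\end{equation}
For $p<\infty$ this means $u_0\in W^{2,p}$ and $Bu_0=b(0)$, as in \cite{BBV}.

We call a real function $f(t,x,\xi)$ a \emph{pointwise source} if it is measurable in $x$ and if, for every $\rho>0$, the functions $f,\partial_tf,\partial_\xi f$ are bounded and Lipschitz in $(t,\xi)\in[0,T]\times[-\rho,\rho]$, uniformly in $x$. We work in any one of the following settings, each of which comes with a space $Y\subset X$.
\begin{enumerate}[(a)]
\item $f$ is a pointwise source, $\partial_\xi f$ is also Lipschitz in $x$ (uniformly for bounded $\xi$), and $u_0\in C(\Ob)$. Here $Y=L^\infty$.
\item $f$ is a pointwise source and $u_0$ is H\"older continuous on $\Ob$. Here $Y=L^\infty$.
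\item $f:[0,T]\times X\to X$ is differentiable, with a derivative that is Lipschitz on bounded sets. Here $Y=X$.
\end{enumerate}
Setting (a) covers every $f\in C^2([0,T]\times\Ob\times\mathbb{R})$. If $p>d/2$, then \eqref{eq:u0} implies that $u_0$ is H\"older continuous, so (b) covers every pointwise source. Setting (c) contains the sources $f\in L^p$ of \cite{BBV}, as well as nonlocal ones. For $p=\infty$, settings (a) and (b) are instances of (c), and we treat them as such in the proofs.

The function $v=u-z$ solves
\[
v'=Av+F(t,v),\qquad v(0)=v_0:=u_0-z(0),\qquad F(t,w):=f(t,w+z(t))+Dz(t)-z'(t).
\]
We assume that the solution exists on $[0,T]$, in the sense that $v\in C([0,T];Y)$ and
\begin{equation}\label{eq:duhamel}
v(t)=\e^{tA}v_0+\int_0^t\e^{(t-s)A}g(s)\dd s,\qquad g(s):=F(s,v(s)).
\end{equation}
Thus $T$ is any time below the maximal existence time. In all three settings the following holds on bounded subsets of $[0,T]\times Y$. The map $F$ has a Lipschitz derivative as a $Y$-valued map. The maps $F$ and $\partial_tF$ are also Lipschitz when $w$ and their values are measured in $X$. The derivative $\partial_wF$ is bounded and Lipschitz from $[0,T]\times Y$ into $\mathcal{L}(X)$.

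Throughout, $\tau$ is small, $\tau\omega\le1$, and $C$ denotes constants independent of $\tau$ and of the time variables and indices.

\section{The splitting method with a Crank-Nicolson diffusion step}\label{sec:method}
Put $h=\tau/2$ and $R=r(\tau A)=2(I-hA)^{-1}-I$. Let $\phi^f_{t,s}$ be the flow of the source equation from time $s$ to time $t$. For autonomous data the following is Algorithm 3.1 of \cite{BBV}.

\begin{alg}[One step of the splitting \eqref{eq:scheme}]\label{alg}\
\begin{enumerate}
\item Set $w=\phi^f_{t_n+h,t_n}(u_n)$.
\item Solve $(I-hD)\bar w=w$ in $\Omega$, $B\bar w=b(t_n+h)$ on $\partial\Omega$, and set $\hat w=2\bar w-w$.
\item Set $u_{n+1}=\phi^f_{t_{n+1},t_n+h}(\hat w)$.
\end{enumerate}
\end{alg}

With $\bar z=z(t_n+h)$, the second step gives $(I-hA)(\bar w-\bar z)=w-\bar z+hD\bar z$. Hence $\hat w-\bar z-hD\bar z=R(w-\bar z+hD\bar z)$, that is,
\begin{equation}\label{eq:Psi}
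\Psi_{n+1}(-h)=R\,\Psi_n(h),\qquad \Psi_n(\sigma):=\phi^f_{t_n+\sigma,t_n}(u_n)-z(t_n+\sigma)+\sigma Dz(t_n+\sigma).
\end{equation}
For a sequence $(q_k)$ we introduce the trapezoidal sum
\[
\T_n(q_k)=hR^nq_0+\tau\sum_{k=1}^{n-1}R^{n-k}q_k+hq_n\quad(n\ge1),\qquad \T_0=0,
\]
and, applying it to constant sequences, the operators
\[
H_n=R^n-\e^{t_nA},\qquad W_nw=\T_n(w)-\int_0^{t_n}\e^{sA}w\dd s.
\]
Since $hA(I+R)=R-I$, we have $AW_n=H_n$. If $A$ is invertible, then $W_n=H_nA^{-1}$ is the operator in \eqref{eq:BBV}.

\section{Convergence analysis for a solution dependent source term}\label{sec:conv}
\subsection{Main results}
Let $e_n=u_n-u(t_n)$ be the global error of Algorithm~\ref{alg}.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $1<p\le\infty$, and assume \eqref{eq:u0} and one of the settings (a), (b), (c). There are $\tau_0,C>0$ such that, for $\tau\le\tau_0$, the iterates are defined up to time $T$ and
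\[
\|e_n\|_{L^p}\le\frac{C\tau^2}{t_n},\qquad 0<t_n\le T.
\]
Moreover $\max_{t_n\le T}\|e_n\|_Y\to0$ as $\tau\to0$.
\end{theorem}

The factor $1/t_n$ is due to an explicit linear term. Put
\[
\dot v_0=Av_0+g(0)=Du_0+f(0,u_0)-z'(0).
\]

\begin{theorem}\label{thm:rep}
Under the same assumptions,
\[
\|e_n-W_n\dot v_0\|_{L^p}\le C\tau^2t_n^{-\kappa},\qquad 0<t_n\le T,
\]
with $\kappa=0$ in settings (b) and (c), and with any fixed $\kappa\in(0,\frac12)$ in setting (a).
\end{theorem}

\begin{theorem}\label{thm:long}
In setting (a), let $f$ and $z$ be independent of $t$. Suppose that $u$ is global and that $u(t)\to u_*$ in $L^\infty$ as $t\to\infty$. Put $J_*=\partial_\xi f(\cdot,u_*)$. Assume that $\max_{\Ob}J_*<0$ and that $\e^{t(A+J_*)}\to0$ in $\mathcal{L}(L^p)$ and in $\mathcal{L}(L^\infty)$. Then there are $\tau_0,C>0$ such that, for $\tau\le\tau_0$, all iterates are defined and
\[
\|e_n\|_{L^p}\le C\tau^2\Big(1+\frac1{t_n}\Big)\qquad\text{for all }n\ge1.
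\]
\end{theorem}

\begin{remark}
The factor $1/t_n$ cannot be improved uniformly over data with $\|Au_0\|\le1$. Indeed, for $f=b=0$ and $Au_0=\lambda u_0$ with $\lambda t_n=-1$, the error is $(r(-1/n)^n-\e^{-1})u_0$, which has size $\tau^2t_n^{-1}\|Au_0\|$. On the other hand, if $\dot v_0\in\Dom(A)$ in setting (b) or (c), then Theorem~\ref{thm:rep} and Lemma~\ref{lem:op} give $\|e_n\|_{L^p}\le C\tau^2$ on all of $[0,T]$. We do not know whether $\kappa=0$ is always admissible in setting (a).
\end{remark}

\begin{remark}\label{rem:const}
In setting (c), the proof uses no property of $A$ other than the sectorial resolvent bound, so it applies in any Banach space. There $\tau_0$ and $C$ depend on the solution only through bounds for $\max_t\|v(t)\|_X$ and $\|Av_0\|_X$. In every setting, Theorems~\ref{thm:main} and~\ref{thm:rep} remain true if each source step is computed with an error $\bigo(\tau^3)$ in $Y$, uniformly on bounded sets, since this only adds $\bigo(\tau^3)$ to \eqref{eq:Psi}.
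\end{remark}

\subsection{Preliminaries}
Define the kernel
\begin{equation}\label{eq:P}
P(\sigma)=W_m-hR^m+\int_\sigma^{t_m}\e^{sA}\dd s\qquad\text{for }t_{m-1}<\sigma\le t_m .
\end{equation}
The next three lemmas are proved in Appendix~\ref{app}. The bounds for $R^n$ and $W_n$ are known \cite{CLPT,Han99}.

\begin{lemma}\label{lem:op}
For $0<t_n\le T$ and $0<\sigma\le T$ we have, in $\mathcal{L}(X)$ and in $\mathcal{L}(Y)$,
\begin{gather*}
\|R^n\|\le C,\qquad \|H_n\|\le C_0+\frac Cn,\qquad \|H_n+H_{n+1}\|\le\frac Cn,\qquad\|W_n\|\le\frac{C\tau}n,\\
\Big\|\sum_{k=0}^n(\pm1)^kW_k\Big\|\le C\tau,\qquad\|P(\sigma)\|\le C\tau,\qquad\Big\|\int_0^\sigma P(s)\dd s\Big\|\le C\tau^2,
\end{gather*}
where $C_0$ does not depend on $T$. Also $\|W_nw\|_X\le C\tau^2\|Aw\|_X$ for $w\in\Dom(A)$.
\end{lemma}

\begin{lemma}\label{lem:V}
Let $p<\infty$. Put $V=W^{1,p}_0$ in the Dirichlet case and $V=W^{1,p}$ in the oblique case. For $0<t_n\le T$,
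\[
\|W_n\|_{X\to V}+\|H_n\|_{V\to X}\le C(\tau/n)^{1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:G}
Let $J\in C(\Ob)$ act by multiplication. In $\mathcal{L}(L^p)$ and in $\mathcal{L}(L^\infty)$,
\[
\max_{t_n\le T}\big\|(R\e^{\tau J})^n-\e^{t_n(A+J)}-H_n\e^{t_nJ}\big\|\to0\qquad\text{as }\tau\to0.
\]
\end{lemma}

We now isolate the singular part of $g'$. Put
\[
J(t)=\partial_wF(t,v(t)),\qquad \gamma(t)=J(t)\e^{tA}\dot v_0 .
\]

\begin{lemma}\label{lem:reg}
We have $v\in C^1((0,T];Y)$ and, for $0<s\le t\le T$,
\begin{gather}
\|v'(t)-A\e^{tA}v_0\|_Y\le C,\qquad\|v'(t)\|_X\le C,\label{eq:reg1}\\
\|\gamma(t)\|_X\le C,\qquad\|\gamma(t)-\gamma(s)\|_X\le C\,\frac{t-s}s.\label{eq:reg2}
\end{gather}
Moreover $g'-\gamma$ is Lipschitz from $(0,T]$ to $X$.
\end{lemma}

\begin{proof}
Write $Kq(t)=\int_0^t\e^{(t-s)A}q(s)\dd s$. Say that $q$ has property $(*)$ if it is bounded and $\|q(t)-q(s)\|\le C((t-s)/s)^{1/2}$ for $0<s<t\le T$. The semigroup has this property, because $\|\e^{tA}-\e^{sA}\|\le C\log(t/s)$. It follows that $Kq$ is $\frac12$-H\"older for every bounded $q$. If $q$ has $(*)$, then $Kq$ is a classical solution of $w'=Aw+q$ on $(0,T]$, with
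\[
(Kq)'(t)=\e^{tA}q(t)+\int_0^tA\e^{(t-s)A}\big(q(s)-q(t)\big)\dd s,
\]
see \cite[Section 4.3]{Lun95}. This derivative is bounded, since $\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s=\pi$.

By \eqref{eq:duhamel}, $v$ has $(*)$ in $Y$, and hence so does $g$. Thus $(Kg)'$ is bounded in $Y$. Together with $v_0\in\Dom(A)$ this proves \eqref{eq:reg1}. In particular $\|v'(t)\|_Y\le C/t$, so
\begin{equation}\label{eq:J}
\|J(t)-J(s)\|_{\mathcal{L}(X)}\le C\log(t/s),
\end{equation}
and \eqref{eq:reg2} follows.

The function $g'=\partial_tF(t,v)+Jv'$ is bounded in $X$. Therefore $v'=\e^{tA}\dot v_0+w$ with $w=Kg'$, and $v'$ has $(*)$ in $X$. As $\partial_tF(t,v(t))$ is Lipschitz in $X$, \eqref{eq:J} shows that $g'$ has $(*)$ in $X$. So $w$ is Lipschitz in $X$, with $w(0)=0$. By \eqref{eq:J} the product $Jw$ is Lipschitz too, and $g'-\gamma=\partial_tF(t,v)+Jw$.
\end{proof}

\subsection{Local error}
We measure the consistency of the scheme along the corrected sequence
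\[
\hat v_k=v(t_k)+\eps_k,\qquad\eps_k=W_k\dot v_0=H_kv_0+W_kg(0).
\]
Writing $\eps_k=H_k(v_0-\e^{\tau A}v_0)+W_k(A\e^{\tau A}v_0+g(0))$, we get from Lemma~\ref{lem:op}
\begin{equation}\label{eq:eps}
\|\eps_k\|_X\le\frac{C\tau}k,\qquad\|\eps_k\|_Y\le C\big(\|v_0-\e^{\tau A}v_0\|_Y+\tau\|A\e^{\tau A}v_0\|_Y+\tau\big).
\end{equation}
By (E2), $v_0$ lies in the closure of the domain of $A$ in $Y$. Hence $\max_k\|\eps_k\|_Y\to0$ as $\tau\to0$. Put
\[
N_k=F(t_k,\hat v_k)-g(t_k)=J_k\eps_k,\qquad J_k=\int_0^1\partial_wF\big(t_k,v(t_k)+\xi\eps_k\big)\dd\xi .
\]
Then $N_0=0$ and $\|N_k\|_X\le C\tau/k$. The sum of these norms is too large by a factor $\log n$. The next lemma provides the required cancellations.

\begin{lemma}\label{lem:cancel}
Let $\kappa$ be as in Theorem~\ref{thm:rep}. There is a Banach space $Z\supset X$, equal to $X$ in settings (b) and (c), with $\|\e^{tA}\|_{Z\to X}\le Ct^{-\kappa}$ and the following property. For every fixed bounded $2$-periodic function $\vartheta$ of mean zero, and for $t_n,t\le T$,
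\[
\Big\|\sum_{k=0}^n(\pm1)^kN_k\Big\|_Z\le C\tau,\qquad\Big\|\int_0^t\vartheta(s/\tau)\gamma(s)\dd s\Big\|_Z\le C\tau.
\]
\end{lemma}

\begin{proof}
We first find $Z$ and $\mu\in(0,1]$ such that, for $0\le s\le t\le T$,
\begin{equation}\label{eq:freeze}
\|J(t)-J(s)\|_{X\to Z}\le C(t^\mu-s^\mu),\qquad\|J_k-J(t_k)\|_{X\to Z}\le C\tau^\mu .
\end{equation}
In settings (b) and (c) we have $\|A\e^{tA}v_0\|_Y\le Ct^{\mu-1}$, by (E2) and with $\mu=1$ respectively. Then \eqref{eq:reg1} and \eqref{eq:eps} give $\|v'(t)\|_Y\le Ct^{\mu-1}$ and $\|\eps_k\|_Y\le C\tau^\mu$. So \eqref{eq:freeze} holds with $Z=X$.

In setting (a), choose a finite $\nu>\max(d,p,\frac p{p-1})$ with $d/(2\nu)\le\kappa$. Put $Z=L^q$, where $\frac1q=\frac1p+\frac1\nu$, and $\mu=p/\nu$. The Gagliardo-Nirenberg inequality and (E1) give $\|\e^{tA}\|_{Z\to X}\le Ct^{-d/(2\nu)}$. Interpolation between $L^p$ and $L^\infty$ gives $\|v'(t)\|_{L^\nu}\le Ct^{\mu-1}$ and $\|\eps_k\|_{L^\nu}\le C\tau^\mu$. Now \eqref{eq:freeze} follows from H\"older's inequality.

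Write $N_k=J(0)W_k\dot v_0+(J_k-J(0))\eps_k$. The first terms are summed by Lemma~\ref{lem:op}. The second terms have norm at most $Ct_k^\mu\tau/k$ in $Z$, and $\sum_{0<t_k\le T}t_k^\mu/k\le C$. This proves the first estimate.

For the second, let $\vartheta_1$ be the periodic primitive of $\vartheta$ with mean zero, and let $\vartheta_2$ be a primitive of $\vartheta_1$. Both are bounded. For $t\ge\tau$,
\[
\int_\tau^t\vartheta(\tfrac s\tau)\e^{sA}\dd s=\Big[\tau\vartheta_1(\tfrac s\tau)\e^{sA}-\tau^2\vartheta_2(\tfrac s\tau)A\e^{sA}\Big]_\tau^t+\tau^2\int_\tau^t\vartheta_2(\tfrac s\tau)A^2\e^{sA}\dd s=\bigo(\tau).
\]
An interval of length at most $\tau$ also contributes $\bigo(\tau)$. This settles the part $J(0)\e^{sA}\dot v_0$ of $\gamma$. The remaining part $\tilde\gamma(s)=(J(s)-J(0))\e^{sA}\dot v_0$ satisfies
\[
\|\tilde\gamma(t)-\tilde\gamma(s)\|_Z\le C(t^\mu-s^\mu)+Cs^\mu\log(t/s)\le C(t^\mu-s^\mu).
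\]
It therefore has bounded variation in $Z$, and one integration by parts bounds its contribution by $C\tau$.
\end{proof}

\begin{proposition}\label{prop:local}
The accumulated local error
\[
\delta_n=R^nv_0+\T_n\big(F(t_k,\hat v_k)\big)-\hat v_n
\]
satisfies $\|\delta_n\|_X\le C\tau^2t_n^{-\kappa}$ for $0<t_n\le T$. Moreover $\max_n\|\delta_n\|_Y\to0$ as $\tau\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: representation.} Insert $g(t)=g(0)+\int_0^tg'(s)\dd s$ into both terms of
\[
\T_n(g(t_k))-\int_0^{t_n}\e^{(t_n-t)A}g(t)\dd t .
\]
The constant contributes $W_ng(0)$. For $t_k<s<t_{k+1}$ and $m=n-k$, the coefficient of $g'(s)$ is
\[
\tau\big(\tfrac12I+R+\dots+R^{m-1}\big)-\int_0^{t_n-s}\e^{\sigma A}\dd\sigma=P(t_n-s).
\]
With \eqref{eq:duhamel} and $\eps_n=H_nv_0+W_ng(0)$, we obtain
\begin{equation}\label{eq:delta}
\delta_n=\int_0^{t_n}P(t_n-s)g'(s)\dd s+\T_n(N_k).
\end{equation}

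\emph{Step 2: the bound in $Y$.} We have $\|\T_n(N_k)\|_Y\le C\max_k\|\eps_k\|_Y\to0$. Since $\|g'(s)\|_Y\le C/s$, the integral over $(\tau,t_n)$ is at most $C\tau\log n$. On $(0,\tau)$ we have $P(t_n-s)=W_n-hR^n+\bigo(s)$. So the integral over this interval is $(W_n-hR^n)(g(\tau)-g(0))+\bigo(\tau)=\bigo(\tau)$.

\emph{Step 3: reduction to two sums.} We now work in $X$. The case $n=1$ is immediate from \eqref{eq:delta}, so let $n\ge2$ and $\ell=\lfloor n/2\rfloor$. Integration by parts and the last displayed bound of Lemma~\ref{lem:op} give, for Lipschitz $q$,
\[
\Big\|\int_a^{t_n}P(t_n-s)q(s)\dd s\Big\|\le C\tau^2\big(\|q(a)\|+\operatorname{Var}_{[a,t_n]}q\big).
\]
By Lemma~\ref{lem:reg}, both $g'-\gamma$ on $(0,t_n)$ and $\gamma$ on $(t_\ell,t_n)$ therefore contribute $\bigo(\tau^2)$ to \eqref{eq:delta}. So do the terms $N_k$ with $k\ge\ell$, because $\sum_{k=\ell}^n1/k\le C$.

Let $k<\ell$, $t_k<s<t_{k+1}$ and $m=n-k$, so that $m-1\ge n/2$. Then $\|W_m\|\le C\tau/n$, and $\|\e^{\sigma A}-\e^{t_mA}\|\le C/n$ for $t_{m-1}\le\sigma\le t_m$. Hence \eqref{eq:P} gives
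\[
P(t_n-s)=(s-t_k-h)\,\e^{t_mA}-hH_m+\bigo(\tau/n).
\]
Since $\gamma$ is bounded, the last term contributes $\bigo(t_n\tau/n)=\bigo(\tau^2)$. Using also $R^m=\e^{t_mA}+H_m$ in $\T_n(N_k)$, we find
\begin{equation}\label{eq:two}
\delta_n=\sum_{k=0}^{\ell-1}\e^{t_{n-k}A}a_k+\sum_{k=0}^{\ell-1}H_{n-k}c_k+\bigo(\tau^2),
\end{equation}
where
\[
a_k=\tau N_k+\int_{t_k}^{t_{k+1}}(s-t_k-h)\gamma(s)\dd s,\qquad c_k=\tau N_k-h\int_{t_k}^{t_{k+1}}\gamma(s)\dd s .
\]
Lemma~\ref{lem:cancel}, with $\vartheta(s)=s-\lfloor s\rfloor-\frac12$ and with $\vartheta(s)=(-1)^{\lfloor s\rfloor}$, yields for $j<\ell$
\begin{equation}\label{eq:partial}
\Big\|\sum_{k=0}^ja_k\Big\|_Z+\Big\|\sum_{k=0}^j(-1)^kc_k\Big\|_Z\le C\tau^2 .
\end{equation}

\emph{Step 4: the smoothing sum.} For $n/2\le m\le n$ we have
\[
\|\e^{t_mA}\|_{Z\to X}+n\,\|\e^{t_{m+1}A}-\e^{t_mA}\|_{Z\to X}\le Ct_n^{-\kappa}.
\]
Summation by parts and \eqref{eq:partial} bound the first sum in \eqref{eq:two} by $C\tau^2t_n^{-\kappa}$.

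\emph{Step 5: the alternating sum in settings (b) and (c).} Here $Z=X$. By Lemma~\ref{lem:op}, the operators $(-1)^kH_{n-k}$, $0\le k<\ell$, are bounded and their consecutive differences are $\bigo(1/n)$. Summation by parts against $(-1)^kc_k$ bounds the second sum in \eqref{eq:two} by $C\tau^2$.

\emph{Step 6: the alternating sum in setting (a).} Here we use spatial regularity instead. By \eqref{eq:duhamel} and (E1) in $L^\infty$, the function $u(t)$ has Lipschitz constant at most $Ct^{-1/2}$. The same is then true of the bounded function $\partial_\xi f(t,\cdot,u(t))$. As $\|\e^{tA}\dot v_0\|_V\le Ct^{-1/2}$, we get $\|\gamma(t)\|_V\le Ct^{-1/2}$. Next, the formula
\[
N_k(x)=\int_0^{\eps_k(x)}\partial_\xi f\big(t_k,x,u(t_k,x)+\xi\big)\dd\xi
\]
shows that $|N_k|\le C|\eps_k|$ and, by difference quotients, that
\[
|\nabla N_k|\le C|\nabla\eps_k|+Ct_k^{-1/2}|\eps_k| .
\]
Hence $N_k\in V$, and $\|N_k\|_V\le C(\tau/k)^{1/2}$ by Lemma~\ref{lem:V} and \eqref{eq:eps}. Consequently $\|c_k\|_V\le C\tau^{3/2}(k+1)^{-1/2}$. A second use of Lemma~\ref{lem:V} gives
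\[
\sum_{k=0}^{\ell-1}\|H_{n-k}c_k\|_X\le C\tau^2n^{-1/2}\sum_{k=1}^{\ell}k^{-1/2}\le C\tau^2 .\qedhere
\]
\end{proof}

\subsection{Global error}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rep}]
Put $v_k=u_k-z(t_k)$ and $\rho=1+\max_t\|v(t)\|_Y$. Suppose that $t_n\le T$ and that $\|v_k\|_Y\le\rho$ for all $k<n$. For $\tau$ small, independently of $n$, the next step is defined and $\|v_n\|_Y\le\rho'$, where $\rho'$ does not depend on $n$ or $\tau$. We take all bounds for $F$ on a fixed ball of radius larger than $\rho$ and $\rho'$.

The functions $\Psi_k$ in \eqref{eq:Psi} have uniformly Lipschitz second derivatives in $Y$, with $\Psi_k(0)=v_k$ and $\Psi_k'(0)=F(t_k,v_k)$. Thus
\[
\Psi_k(\pm h)=v_k\pm hF(t_k,v_k)+\bigo(\tau^2),\qquad\Psi_k(h)-\Psi_k(-h)=\tau F(t_k,v_k)+\bigo(\tau^3).
\]
Iterating \eqref{eq:Psi} gives, for $1\le j\le n$,
\[
\Psi_j(-h)=R^j\Psi_0(h)+\sum_{k=1}^{j-1}R^{j-k}\big(\Psi_k(h)-\Psi_k(-h)\big).
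\]
As the powers of $R$ are bounded, it follows that
\[
v_j=R^jv_0+\T_j\big(F(t_k,v_k)\big)+\bigo(\tau^2)\qquad\text{in }Y.
\]
The differences $d_j=v_j-\hat v_j=e_j-W_j\dot v_0$ therefore satisfy $d_0=0$ and, both in $X$ and in $Y$,
\[
\|d_j\|\le\|\delta_j\|+C\tau^2+C\tau\sum_{k=1}^j\|d_k\| .
\]
For small $\tau$ the term $k=j$ is absorbed, and the discrete Gronwall lemma gives
\begin{equation}\label{eq:gron}
\|d_n\|\le C\Big(\tau^2+\|\delta_n\|+\tau\sum_{k=1}^{n}\|\delta_k\|\Big).
\end{equation}
In $Y$, Proposition~\ref{prop:local} and \eqref{eq:eps} now show that $\|e_n\|_Y\le\|d_n\|_Y+\|\eps_n\|_Y$ tends to zero with $\tau$, uniformly in $n$. In particular $\|v_n\|_Y\le\rho$ for $\tau\le\tau_0$, and the induction continues up to time $T$.

In $X$, \eqref{eq:gron} and Proposition~\ref{prop:local} give $\|d_n\|_X\le C\tau^2t_n^{-\kappa}$, which is Theorem~\ref{thm:rep}. Adding $\|\eps_n\|_X\le C\tau^2/t_n$ proves Theorem~\ref{thm:main}.
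\end{proof}

\subsection{Unbounded time intervals}
\begin{proof}[Proof of Theorem~\ref{thm:long}]
Unmarked norms stand for both $L^p$ and $L^\infty$. Choose $T_0\ge1$ such that $\|\e^{t(A+J_*)}\|+C_0\e^{t\max J_*}\le\frac18$ for $t\ge T_0$, and put $N=\lceil T_0/\tau\rceil$. Let
\[
G=\e^{hJ_*}R\e^{hJ_*}=\e^{hJ_*}(R\e^{\tau J_*})\e^{-hJ_*}.
\]
By Lemmas~\ref{lem:op} and~\ref{lem:G} there is a constant $L$ such that, for small $\tau$,
\[
\|G^N\|\le\tfrac14,\qquad\|G^j\|\le L\quad(0\le j\le N).
\]

Let $\rho\in(0,1]$, to be fixed below. Choose $T_1\ge1$ such that $\|u(t)-u_*\|_{L^\infty}\le\rho/2$ for $t\ge T_1$. The first estimate of \eqref{eq:reg1} uses only a bound for $v$ in $Y$. Applied on $[t-1,t]$, it shows that $Av(t)=v'(t)-g(t)$ is bounded in $L^\infty$ for $t\ge1$. For $t_n\ge T_1$, let $\tilde u_j$ be the numerical solution with $\tilde u_0=u(t_n)$. Theorem~\ref{thm:main} with $p=\infty$ and Remark~\ref{rem:const} give
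\begin{equation}\label{eq:restart}
\|\tilde u_j-u(t_{n+j})\|_{L^\infty}\le C\tau^2/t_j,\qquad1\le j\le N,
\end{equation}
uniformly in $n$. So $\|\tilde u_j-u_*\|_{L^\infty}\le\rho$ for $0\le j\le N$ and small $\tau$.

Put $y_j=u_{n+j}-\tilde u_j$, and suppose that $\|y_j\|_{L^\infty}\le\rho$ for some $j<N$. Then the step from $u_{n+j}$ is defined. The stage values of the step from $\tilde u_j$ are within $C\tau$ of $\tilde u_j$ or of $\tilde u_{j+1}$. Those of the step from $u_{n+j}$ differ from them by at most $C\rho$. All of them are thus within $C(\rho+\tau)$ of $u_*$, where the derivative of a source half step is $\e^{hJ_*}+\bigo(\tau(\rho+\tau))$. The mean value theorem gives
\[
y_{j+1}=(G+\tau E_j)y_j,\qquad\|E_j\|\le C(\rho+\tau).
\]
A product of $j\le N$ such factors differs from $G^j$ by at most $L(\e^{CL(\rho+\tau)(T_0+1)}-1)$. We fix $\rho$ so that this is at most $\frac14$ for small $\tau$.

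If $\|e_n\|_{L^\infty}\le\rho/(L+1)$, induction on $j$ now shows that $\|y_j\|_{L^\infty}\le\rho$ for all $j\le N$, and that $\|y_N\|\le\frac12\|e_n\|$. With \eqref{eq:restart} we get
\begin{equation}\label{eq:contr}
\|e_{n+N}\|\le\tfrac12\|e_n\|+C\tau^2 .
\end{equation}
Apply Theorem~\ref{thm:main} on $[0,T_1+T_0+2]$. For small $\tau$, the first $N$ indices with $t_n\ge T_1$ satisfy $\|e_n\|_{L^\infty}\le\rho/(L+1)$ and $\|e_n\|_{L^p}\le C\tau^2$. By \eqref{eq:contr}, both properties extend to all later indices.
\end{proof}

\section{Counterexamples}\label{sec:ex}
In this section $D=\Delta$, with homogeneous Dirichlet conditions. We say that the algorithm \emph{breaks down} if one of its source steps fails to produce a bounded function.

Some sign condition on $J_*$ is needed in Theorem~\ref{thm:long}. Take $\Omega=(0,1)$, $p=2$, $u_0=x(1-x)$ and $f(u)=cu$ with $0<c<\pi^2$. The exact solution decays exponentially, while $u_n=\e^{ct_n}R^nu_0$. For any $\tau$, the coefficient of $\sin(j\pi x)$ grows exponentially when $j$ is odd and so large that $\e^{c\tau}|r(-\tau\pi^2j^2)|>1$. This is the high frequency instability studied by Ropp and Shadid \cite{RS05}.

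The next result shows that continuity cannot be replaced by boundedness in Theorem~\ref{thm:main}, and that $\max J_*=0$ cannot be allowed in general in Theorem~\ref{thm:long}. The case $f=f(x)$, where $J_*=0$ and \eqref{eq:BBV} holds for all times, is special in this respect.

\begin{proposition}
Let $f(u)=u^3$ and $1<p\le d/2$. There are initial values $u_0\in\Dom(A)\cap L^\infty$ of each of the following two kinds, for which the exact solution is global, bounded, and tends to $0$ in $L^\infty$.
\begin{enumerate}[(i)]
\item For every $\tau>0$, the algorithm breaks down before completing a step with $t_n\ge\frac12$.
\item $u_0$ is continuous and, for every $\tau$ outside a countable set, the algorithm breaks down after finitely many steps.
\end{enumerate}
\end{proposition}

\begin{proof}
Take disjoint balls $\Omega_j\subset\Omega$, $j\ge1$, of radii $\rho_j\le1$, which shrink to a point $x_*\in\Omega$ outside their closures. Since $W^{2,p}_0(\Omega_j)\not\subset L^\infty$, for any $\eta>0$ there are $\chi_j\in C_c^\infty(\Omega_j)$ and $x_j\in\Omega_j$ with
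\[
\chi_j(x_j)=\|\chi_j\|_{L^\infty}=1,\qquad\|\chi_j\|_{W^{2,p}}\le2^{-j}\eta .
\]
Put $u_0=\sum_j(-1)^j\chi_j$ for (i), and $u_0=\sum_j\rho_j^{1/4}\chi_j$ for (ii). By comparison, $|u|\le\sqrt2$ and $|u(t)|\le\e^{2t}\e^{tA}|u_0|$ for $t\le\frac14$. Hence $\|u(\frac14)\|_{L^\infty}\le C\eta$. As $0$ is asymptotically stable in $L^\infty$, the solution is global and tends to $0$ if $\eta$ is small.

The distance $\Lambda=|\xi-\xi'|$ between two solutions of the source equation satisfies
\begin{equation}\label{eq:gap}
\frac{\mathrm{d}\Lambda}{\mathrm{d}t}=\Lambda\,(\xi^2+\xi\xi'+\xi'^2)\ge\tfrac14\Lambda^3 .
\end{equation}
In the diffusion step $\hat w=2\bar w-w$, the function $\bar w$ is Lipschitz whenever $w$ is bounded. All stage values are therefore continuous away from $x_*$.

(i) Let $\Lambda_n=\liminf_j|u_n(x_{2j})-u_n(x_{2j+1})|$. By continuity of $\bar w$ at $x_*$, the diffusion step leaves this quantity unchanged. Since $\Lambda_0=2$, \eqref{eq:gap} gives $0<\Lambda_n^{-2}\le\frac14-\frac12t_n$ as long as there is no breakdown. This forces $t_n<\frac12$.

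(ii) Suppose that $1/h$ is not a Dirichlet eigenvalue of $-\Delta$ and that there is no breakdown. Each $u_n$ and each $\hat w$ is the initial value of a source step of length $h$, so it is bounded by $\tau^{-1/2}$. Since $(I+hA)\bar w=\hat w$, the functions $\bar w$ have a Lipschitz constant $L_\tau$ independent of $n$. Take $x_j'\in\partial\Omega_j$ and put $\Lambda_n=|u_n(x_j)-u_n(x_j')|$. Then $\Lambda_0=\rho_j^{1/4}$, and \eqref{eq:gap} gives
\[
\Lambda_{n+1}\ge\Lambda_n+\tfrac h4\Lambda_n^3-4L_\tau\rho_j .
\]
For large $j$ we have $\frac h4\Lambda_0^3>4L_\tau\rho_j$. Then $\Lambda_n\to\infty$, which contradicts the bound on $u_n$.
\end{proof}

\appendix
\section{Estimates for the Crank-Nicolson approximation of the semigroup}\label{app}
We use the contour integral technique of \cite{CLPT,Han99}. Let $\Gamma$ be the boundary of the set $\{|\arg(-y)|<\theta\}\cup\{|y|<\tau\omega\}$, with increasing imaginary part. On $\Gamma$ we have $\|(y-\tau A)^{-1}\|\le M/|y|$. If $\psi$ is holomorphic near the closure of this set and satisfies $\psi(y)=\psi(\infty)+\bigo(1/|y|)$ there, then
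\[
\psi(\tau A)=\psi(\infty)I+\frac1{2\pi i}\int_\Gamma\big(\psi(y)-\psi(\infty)\big)(y-\tau A)^{-1}\dd y .
\]
This calculus is multiplicative and agrees with the resolvent and the semigroup. Put
\[
\psi_{n,j}(y)=y^{-j}\big(r(y)^n-\e^{ny}\big),\qquad j=0,1,2,
\]
so that $H_n=\psi_{n,0}(\tau A)$ and $W_n=\tau\psi_{n,1}(\tau A)$.

\begin{proof}[Proof of Lemma~\ref{lem:op}]
On the two rays of $\Gamma$,
\[
|r(y)|^2=1-\frac{2|y|\cos\theta}{1+|y|\cos\theta+|y|^2/4}.
\]
Hence there is $c>0$ with $|r(y)|\le\e^{-c|y|}$ for $|y|\le1$ and $|r(y)|\le\e^{-c/|y|}$ for $|y|\ge1$. On the arc we have $n|y|\le\omega T$. Since $r(y)-\e^y=\bigo(y^3)$, it follows on $\Gamma$ that
\[
|\psi_{n,0}(y)|\le Cn|y|^3\e^{-cn|y|}\quad(|y|\le1),\qquad|\psi_{n,0}(y)|\le\e^{-cn/|y|}+\e^{-cn|y|}\quad(|y|\ge1).
\]
We integrate $|\psi_{n,j}|$ against $|\mathrm{d}y|/|y|$. The part $|y|\le1$ contributes at most $Cn^{j-2}$. For $j=1,2$, the part $|y|\ge1$ contributes at most $Cn^{-j}$. Thus
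\[
\|\psi_{n,1}(\tau A)\|\le C/n,\qquad\|\psi_{n,2}(\tau A)\|\le C.
\]
This gives the bound for $W_n$ and the bound for $W_nw=\tau^2\psi_{n,2}(\tau A)Aw$. The bound for $H_n+H_{n+1}$ is obtained in the same way, because its symbol is $r^n(1+r)-\e^{ny}(1+\e^y)$ and $|1+r(y)|\le C/|y|$ for $|y|\ge1$.

Next, put $\varphi_n(y)=\psi_{n,0}(y)-(-1)^ny/(y-2n)$. Then $\varphi_n(\infty)=0$ and
\begin{equation}\label{eq:Hn}
H_n=\varphi_n(\tau A)+(-1)^n\big(I-\lambda_n(\lambda_n-A)^{-1}\big),\qquad\lambda_n=2n/\tau .
\end{equation}
For $|y|\le n$ we have $|y/(y-2n)|\le|y|/n$. For $|y|\ge n$ we have $|r^n-(-1)^n|\le n|1+r|$, and so $|\varphi_n(y)|\le Cn/|y|$. Therefore the integral of $|\varphi_n|\,|\mathrm{d}y|/|y|$ is $\bigo(1/n)$ over $|y|\le1$. Over $|y|\ge1$ it is bounded by a constant that depends only on $\theta$. This proves the bounds for $H_n$ and $R^n$.

For $\zeta=\pm1$, summing two geometric series gives
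\[
\sum_{k=0}^{n-1}\zeta^k\psi_{k,1}=\Theta_\zeta\cdot(1-\zeta^n\e^{ny})-\zeta^n\frac{\psi_{n,1}}{1-\zeta r},\qquad\Theta_\zeta(y)=\frac1y\Big(\frac1{1-\zeta r(y)}-\frac1{1-\zeta\e^y}\Big).
\]
Since $1/(1-r)=\frac12-\frac1y$ and $1/(1+r)=\frac12-\frac y4$, the last term of the first identity is a fixed linear combination of $\psi_{n,0},\psi_{n,1},\psi_{n,2}$, up to sign. The function $\Theta_\zeta$ is holomorphic near the union of the closed sector and the closed unit disc, including at $0$. In the sector it equals a constant plus $\bigo(1/|y|)$ at infinity. Moving the arc of $\Gamma$ to radius $1$ shows that $\|\Theta_\zeta(\tau A)\|\le C$. This bounds the sums of $(\pm1)^kW_k$.

Finally, $\|P\|\le C\tau$ follows from \eqref{eq:P}. For $t_{m-1}<\sigma\le t_m$, the symbol of $P(\sigma)$ is $\tau y^{-1}\big((1-\frac y2)r^m-\e^{y\sigma/\tau}\big)$. Using $\sum_{m=1}^nr^m=(1+\frac y2)(r^n-1)/y$, we find
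\[
\int_0^{t_n}P(\sigma)\dd\sigma=\tau^2\psi_{n,2}(\tau A)-h^2(R^n-I)=\bigo(\tau^2).
\]
Between grid points the integral changes by at most $C\tau^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Put $\lambda=n/\tau\ge\omega$. By (E1),
\[
\|w\|_V\le C\big(\lambda^{1/2}\|w\|_X+\lambda^{-1/2}\|Aw\|_X\big)\qquad\text{for }w\in\Dom(A).
\]
Since $AW_n=H_n$, this gives the bound for $W_n$.

Let $w\in V$. Mollification at scale $\lambda^{-1/2}$ produces $\tilde w\in W^{2,p}$ with
\[
\lambda^{1/2}\|w-\tilde w\|_X+\|\tilde w\|_{W^{1,p}}+\lambda^{-1/2}\|\tilde w\|_{W^{2,p}}\le C\|w\|_V .
\]
In the oblique case we first extend $w$ to $\mathbb{R}^d$. In the Dirichlet case we first cut $w$ off in a boundary strip of width comparable to $\lambda^{-1/2}$, using Poincar\'e's inequality in the strip, so that $\tilde w\in\Dom(A)$.

Put $w^*=\tilde w$ in the Dirichlet case and $w^*=\lambda(\lambda-A)^{-1}\tilde w$ in the oblique case. In the latter case $\tilde w-w^*=-\lambda^{-1}Aw^*$ solves
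\[
(\lambda-D)(\tilde w-w^*)=-D\tilde w,\qquad B(\tilde w-w^*)=B\tilde w,
\]
so (E3) gives $\lambda\|\tilde w-w^*\|_X\le C\lambda^{1/2}\|w\|_V$. In both cases,
\[
\|w-w^*\|_X+\lambda^{-1}\|Aw^*\|_X\le C\lambda^{-1/2}\|w\|_V.
\]
The claim follows from $H_nw=H_n(w-w^*)+W_nAw^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
We first show that the commutator with $J$ satisfies
\begin{equation}\label{eq:comm}
|\lambda|\,\big\|[(\lambda-A)^{-1},J]\big\|\to0\qquad\text{as }|\lambda|\to\infty,\ |\arg\lambda|\le\pi-\theta .
\end{equation}
The left side is at most $2M\|J\|_{L^\infty}$, so it suffices to take $J$ in a dense subset of $C(\Ob)$. In the Dirichlet case we take $J\in C^2(\Ob)$. In the oblique case we take $J$ in the $L^\infty$ domain of $D$ with the boundary operator $\beta\cdot\nabla$, which is dense by (E2). Then multiplication by $J$ preserves the $L^\infty$ domain of $A$, and $[A,J]$ is a first order operator with bounded coefficients. By (E1),
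\[
[(\lambda-A)^{-1},J]=(\lambda-A)^{-1}[A,J](\lambda-A)^{-1}=\bigo(|\lambda|^{-3/2})
\]
in $L^\infty$ and, by density, in $L^p$. This proves \eqref{eq:comm}.

Fix $\eta>0$. By \eqref{eq:Hn}, \eqref{eq:comm} and the integral bounds for $\varphi_m$, we have $[H_m,J]\to0$ as $\tau\to0$, uniformly for $\eta\le t_m\le T$. Put $S(t)=\e^{t(A+J)}$ and $\tilde G_k=S(t_k)+H_k\e^{t_kJ}$. If $t_k\ge\eta$ and $t_{n-k}\ge\eta$, then, uniformly,
\begin{align*}
H_{n-k}JS(t_k)&=JW_{n-k}AS(t_k)+o(1)=o(1),\\
R^{n-k}JH_k&=R^{n-k}H_kJ+o(1)=\big(H_n-W_{n-k}A\e^{t_kA}\big)J+o(1)=H_nJ+o(1).
\end{align*}
Hence $R^{n-k}J\tilde G_k=\e^{t_{n-k}A}JS(t_k)+H_nJ\e^{t_kJ}+o(1)$ for these $k$. The other indices contribute $\bigo(\eta+\tau)$ to the sum below, and $\eta$ is arbitrary. Passing to integrals and using Duhamel's formula for $S$, we obtain, uniformly for $t_n\le T$,
\[
\sum_{k=0}^{n-1}R^{n-k}(\e^{\tau J}-I)\tilde G_k=S(t_n)-\e^{t_nA}+H_n(\e^{t_nJ}-I)+o(1)=\tilde G_n-R^n+o(1).
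\]
The powers $(R\e^{\tau J})^n$ satisfy the same relation with no remainder. The discrete Gronwall lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACR19} I. Alonso-Mallo, B. Cano, and N. Reguera. Avoiding order reduction when integrating reaction-diffusion boundary value problems with exponential splitting methods. \emph{J. Comput. Appl. Math.}, 357:228--250, 2019.
\bibitem{BBV} G. Bertoli, C. Besse, and G. Vilmart. Superconvergence of the Strang splitting when using the Crank-Nicolson scheme for parabolic PDEs with Dirichlet and oblique boundary conditions. \emph{Math. Comp.}, 90:2705--2729, 2021. arXiv:2011.05178.
\bibitem{BV20} G. Bertoli and G. Vilmart. Strang splitting method for semilinear parabolic problems with inhomogeneous boundary conditions: a correction based on the flow of the nonlinearity. \emph{SIAM J. Sci. Comput.}, 42:A1913--A1934, 2020.
\bibitem{CLPT} M. Crouzeix, S. Larsson, S. Piskarev, and V. Thom\'ee. The stability of rational approximations of analytic semigroups. \emph{BIT}, 33:74--84, 1993.
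\bibitem{EO15} L. Einkemmer and A. Ostermann. Overcoming order reduction in diffusion-reaction splitting. Part 1: Dirichlet boundary conditions. \emph{SIAM J. Sci. Comput.}, 37:A1577--A1592, 2015.
\bibitem{EO16} L. Einkemmer and A. Ostermann. Overcoming order reduction in diffusion-reaction splitting. Part 2: Oblique boundary conditions. \emph{SIAM J. Sci. Comput.}, 38:A3741--A3757, 2016.
\bibitem{Hab26} R. H\"aberli. Overcoming the order barrier two in splitting methods when applied to semilinear parabolic problems with non-periodic boundary conditions. \emph{SMAI J. Comput. Math.}, 12:269--288, 2026.
\bibitem{Han99} A. Hansbo. Nonsmooth data error estimates for damped single step methods for parabolic equations in Banach space. \emph{Calcolo}, 36:75--101, 1999.
\bibitem{HH13} E. Hansen and E. Henningsson. A convergence analysis of the Peaceman-Rachford scheme for semilinear evolution equations. \emph{SIAM J. Numer. Anal.}, 51:1900--1910, 2013.
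\bibitem{HV89} W. H. Hundsdorfer and J. G. Verwer. Stability and convergence of the Peaceman-Rachford ADI method for initial-boundary value problems. \emph{Math. Comp.}, 53:81--101, 1989.
\bibitem{HV03} W. Hundsdorfer and J. G. Verwer. \emph{Numerical Solution of Time-Dependent Advection-Diffusion-Reaction Equations}. Springer, 2003.
\bibitem{Lun95} A. Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.
\bibitem{RS05} D. L. Ropp and J. N. Shadid. Stability of operator splitting methods for systems with indefinite operators: reaction-diffusion systems. \emph{J. Comput. Phys.}, 203:449--466, 2005.
\end{thebibliography}
\end{document}
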